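# Renormalization-group properties of transverse-momentum dependent parton distribution functions at next-to-leading order in $1/n_f$: the Abelian terms to all loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ultraviolet anomalous dimension of the transverse-momentum dependent quark distribution is studied beyond four loops. Its terms with color factor $C_F^2n_f^{L-2}$ are obtained for every number of loops $L$. The part carried by the quark field in the light-cone gauge with the Mandelstam-Leibbrandt prescription is worked out to the same accuracy. The known coefficients through four loops are recovered, and the five-loop coefficient of $C_F^2n_f^3$ is given explicitly. Terms containing $C_A$ are not calculated.

## I. Introduction

Transverse-momentum dependent (TMD) parton distribution functions (PDFs) describe hadrons in processes where a small transverse momentum is measured. In impact-parameter space the quark distribution is

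$$
\mathcal F(x,\mathbf b;\mu,\zeta)=\frac12\int\frac{d\xi^-}{2\pi}e^{-ixP^+\xi^-}\langle P|\bar\Psi(\xi^-,\mathbf b)\,U\,\gamma^+\Psi(0)|P\rangle_{\rm sub}. \tag{1}
$$

The gauge link $U$ consists of two light-like lines and a transverse line at infinity [1]. The subscript denotes the soft subtraction, which removes the rapidity divergences and introduces the scale $\zeta$ [2].

Factorization ties the $\mu$ dependence of (1) to that of the quark form factor [2], which splits into a collinear and an eikonal part [3]. In the $\overline{\rm MS}$ scheme this gives

$$
\frac{d\ln\mathcal F}{d\ln\mu^2}=\frac A2\ln\frac{\mu^2}{\zeta}+B+\frac f2 . \tag{2}
$$

The three functions of the coupling are defined by

$$
P(N)=-A(\ln N+\gamma_E)+B+o(1),\qquad 
\frac{d\ln\mathcal W}{d\ln\mu^2}=A\ln\frac{\mu^2\xi^2e^{2\gamma_E}}4+f . \tag{3}
$$

Here $P(N)$ is the moment of the non-singlet splitting function at $N\to\infty$. The Drell-Yan soft factor $\mathcal W$ consists of two light-like wedges displaced by $\xi$ within their plane, with $\xi^2$ continued to Euclidean values.

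Cherednikov and Stefanis [4] studied the TMD PDF in the gauge $A^+=0$ with the Mandelstam-Leibbrandt (ML) prescription [5],

$$
\frac1{[k^+]}=\frac{k^-}{k^+k^-+i0}. \tag{4}
$$

They obtained the one-loop anomalous dimension $\gamma_{\rm ML}=3C_Fa_s$, where $a_s=\alpha_s/4\pi$. This is the value carried by the two quark fields, and we use $\gamma_{\rm ML}$ in that sense at higher orders. Later one-loop work [6] showed that the transverse link restores the logarithm in (2). Renormalization in the ML-gauge is known to be consistent to all orders [7], and the quark self-energy has been calculated at two loops [8].

In covariant gauges, $A$, $B$ and $f$ are known at three [9] and four loops [10,11]. Their leading terms $C_Fn_f^{L-1}$ are known for all $L$ [12], and so are the terms $C_F^2n_f^{L-2}$ of the cusp anomalous dimension $A$ [13]. For the quark function $B$ at five loops, a recent account [14] lists only the leading term. We know of no calculation of the next terms of $B$ or $f$ beyond four loops.

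Here we calculate the terms $C_F^2n_f^{L-2}$ of $\gamma_{\rm ML}$, $B$ and $f$ for all $L$. Section II reduces the problem to two-loop diagrams with a modified gluon propagator. The ML-gauge quark field is treated in Sec. III, the light-like gauge link in Sec. IV, and the soft factor in Sec. V. The five-loop coefficients and the checks are collected in Sec. VI, and Sec. VII contains the conclusions.

## II. Gluon propagator at the critical point

We set $T_F=1/2$ and use the notation

$$
z=\tfrac23n_fa_s,\qquad \kappa=\frac{3C_F}{2n_f},\qquad d=4-2\epsilon,\qquad \nu=1-\epsilon,\qquad h=2-\epsilon .
$$

At fixed $z$, the orders $\kappa$ and $\kappa^2$ are the terms $C_Fn_f^{L-1}$ and $C_F^2n_f^{L-2}$. They can be calculated with $C_A=0$, that is, in an Abelian theory. Quark loops with three external gluons then vanish, and light-by-light scattering starts at order $\kappa^3$. Hence we need only diagrams with at most two full gluon propagators. All equations below hold up to $O(\kappa^3)$.

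Apart from a longitudinal part, which drops out of our results, the full Euclidean propagator is

$$
g_0^2C_FD_{\mu\rho}(k)=\delta_{\mu\rho}\frac{(4\pi)^h\Gamma(\nu)}{(k^2)^\nu}\,\bar\lambda(k^2),\qquad 
\bar\lambda=\frac{\kappa\epsilon\eta\,w}{1-\Pi}. \tag{5}
$$

With $z_0$ the bare value of $z$,

$$
w=\frac{z_0\,C}{\epsilon\,(k^2)^\epsilon},\qquad 
\eta(\epsilon)=\frac{(1-\frac23\epsilon)\Gamma(2-2\epsilon)}{(1-\epsilon)\Gamma^3(1-\epsilon)\Gamma(1+\epsilon)},\qquad 
C(\epsilon)=\frac{e^{\gamma_E\epsilon}}{\eta\,\Gamma(\nu)} . \tag{6}
$$

The polarization operator was calculated in Ref. [15]. We take it from Eqs. (4.2) and (4.3) of Ref. [13], rescaling the function $F$ by $3/\eta$:

$$
-\Pi=w+\kappa\epsilon\eta\sum_{L\ge2}\frac{F(\epsilon,L\epsilon)}{L}(-w)^L, \tag{7}
$$

$$
F(\epsilon,\Delta)=-\frac{2\Delta\,p_1J}{(1-\Delta)(2-\Delta)}
+\frac{4(1-2\epsilon)\,p_2\,\mathcal G}{(1-\Delta)^2(2-\Delta)^2(\nu-\Delta)(h-\Delta)} . \tag{8}
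$$

Here

$$
\begin{aligned}
p_1&=2-3\epsilon-\epsilon^2+\epsilon(2+\epsilon)\Delta-\epsilon\Delta^2,\\
p_2&=2(1+\epsilon)(3-2\epsilon)-(4+11\epsilon-7\epsilon^2)\Delta+\epsilon(8-3\epsilon)\Delta^2-\epsilon\Delta^3,\\
\mathcal G&=\frac{\Gamma(1-2\epsilon)\Gamma(1-\epsilon)\Gamma(1+\Delta)\Gamma(1-\Delta+\epsilon)}{\Gamma(1+\epsilon)\Gamma(1-\Delta-\epsilon)\Gamma(1+\Delta-2\epsilon)} .
\end{aligned}
$$

The function $J$ is the two-loop propagator integral with central index $1+\Delta-2\epsilon$, multiplied by $\Gamma(2-2\epsilon)/[\Gamma(1-\epsilon)\Gamma(1+\epsilon)]$. It can be expanded to any order. Through third order [16],

$$
J=6\zeta_3+9\zeta_4\epsilon+12\zeta_5\epsilon^2+15\zeta_6\epsilon^3
+\Delta(\Delta-\epsilon)\left[15\zeta_5+\left(\tfrac{75}2\zeta_6-15\zeta_3^2\right)\epsilon\right]+\dots \tag{9}
$$

The coupling runs according to [15]

$$
\frac{dz}{d\ln\mu^2}=-z\,[\epsilon-E(z)],\qquad 
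E(z)=z+\kappa z\int_0^zd\epsilon'\,\eta(\epsilon')F(\epsilon',0). \tag{10}
$$

We expand in $\epsilon$ at fixed $w$. The sum in (7) is then elementary at each order, and

$$
\bar\lambda=\frac{\kappa\epsilon\eta\,w}{1+w}-\frac{(\kappa\epsilon\eta)^2w}{(1+w)^2}\Big[F(\epsilon,\epsilon)\,w-F(\epsilon,\epsilon w\partial_w)\ln(1+w)\Big]. \tag{11}
$$

In the infrared, $w\to\infty$, the coupling reaches the critical point $E(z)=\epsilon$, and $\bar\lambda$ tends to

$$
\lambda(\epsilon)=\kappa\epsilon\eta-(\kappa\epsilon\eta)^2F(\epsilon,\epsilon). \tag{12}
$$

We now use the critical-point method [17]. An $\overline{\rm MS}$ anomalous dimension does not depend on $\epsilon$, so it may be evaluated at $\epsilon=E(z)$. For a multiplicatively renormalized operator it is then a scaling exponent. This exponent can be calculated with the pure-power propagator $\bar\lambda=\lambda$, regulated by a shift $\Delta$ of its index. Each gluon line thus contributes

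$$
\int_k\mathcal D(k)\equiv\lambda\,\Gamma(a)\int\frac{d^dk}{\pi^h(k^2)^a},\qquad a=\nu+\Delta . \tag{13}
$$

Quark lines are $S(q)=\hat q/q^2$, with $\hat q=q\cdot\gamma$, and the vertices are $\gamma^\rho$. Let $KR'G$ be the pole part in $\Delta$ of a diagram $G$ after subtraction of its subdivergences. A $j$-loop diagram contributes $j$ times the simple-pole residue of $KR'G$ to the anomalous dimension.

## III. Calculation of the anomalous dimension in the ML-gauge

In the Abelian theory, the ML-gauge quark field is the Feynman-gauge field multiplied by the phase that removes $A^+=n\cdot A$. Every gluon absorbed by this phase gives a factor $-n^\mu/[k^+]$. Contractions inside the phase vanish because $n^2=0$. Therefore $\gamma_{\rm ML}$ is the anomalous dimension $\gamma_S$ of the Feynman-gauge quark propagator plus twice that of the irreducible vertex of the phase.

We begin with the one-loop ingredients. With $\bar y=1-y$ and a polynomial $\phi$, Feynman parametrization gives

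$$
\int_k\frac{\mathcal D(k)\,\phi(k^+/p^+)}{[(p-k)^2]^b}=\frac{\lambda\,\Gamma(b-1+\Delta)}{\Gamma(b)\,(p^2)^{b-1+\Delta}}\int_0^1dy\,y^{-\Delta}\bar y^{\,\nu-b}\phi(y). \tag{14}
$$

The self-energy is $\hat q\,\sigma$, where

$$
\sigma=-\frac{2\nu\lambda c}{\Delta\,(q^2)^\Delta},\qquad 
c=\frac{\Gamma(1+\Delta)\Gamma(1-\Delta)\Gamma(h)}{\Gamma(h+1-\Delta)}=\frac{1+\Delta\psi(h)+O(\Delta^2)}{h-\Delta}. \tag{15}
$$

The vertex correction is $\Lambda_\mu=\int_l\mathcal D(l)\,\gamma^\rho S(q-l)\gamma_\mu S(p-l)\gamma_\rho$. We take $p^2=0$ and assign the parameters $\beta$, $\bar\beta t$, $\bar\beta\bar t$ to $(q-l)^2$, $(p-l)^2$, $l^2$. The shifted denominator is $l^2+\beta\bar\beta r^2$, where $r=q-tp$. Integration over $l$ and $\beta$ yields

$$
\Lambda_\mu=\lambda c\int_0^1\frac{dt\,\bar t^{\,a-1}}{(r^2)^\Delta}
\left[\frac{2\nu^2}\Delta\gamma_\mu+2\nu\frac{\hat r\gamma_\mu\hat r}{r^2}-\frac{h-\Delta}{\Delta}\,\bar t\,\frac{\gamma^\rho\hat r\gamma_\mu\hat p\gamma_\rho}{r^2}\right]. \tag{16}
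$$

The first pole is ultraviolet and cancels in $\sigma\gamma_\mu+\Lambda_\mu$. The last pole is collinear and comes from $l\parallel p$.

The sum $\sigma\gamma_\mu+\Lambda_\mu$ will be inserted into a second loop, with gluon momentum $k=p-q$ and an infrared cutoff. The only subdivergence left in the resulting diagrams $G$ is that of the $k$ loop at fixed $l$. To subtract it, cut off small $l_\perp$ as well. Up to finite terms, this removes the collinear pole times the whole $k$ loop. The counterterm diagram restores the collinear pole times the pole part of that loop. Hence

$$
KR'G=K\big[G-(\text{collinear pole})\otimes(\text{finite part of the }k\text{ loop})\big]. \tag{17}
$$

This is a simple case of the $R^*$ operation [18].

Consider first the two-loop self-energy, $\Sigma_2=\int_k\mathcal D(k)\gamma^\mu S(q)[\sigma\gamma_\mu+\Lambda_\mu]$, with cutoff $q^2>1$. We expand it to first order in $p$ at fixed $q$. We use $\gamma^\mu\hat q\hat r\gamma_\mu\hat r=4(q\cdot r)\hat r+2(\nu-1)r^2\hat q$ and the angular averages $2(p\cdot q)\hat q\to q^2\hat p/h$ and $\hat q\gamma^\rho\hat q\to-\nu q^2\gamma^\rho/h$. The result is

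$$
\begin{aligned}
\Sigma_2=\hat p\,\frac{\lambda^2c\,\Gamma(a)}{2\Delta\Gamma(h)}\bigg\{\frac{4\nu^2a}{h\Delta}+\int_0^1dt\,\bar t^{\,a-1}\bigg[&-\frac{4\nu^3(a+t\Delta)}{h\Delta}+4\nu\Big(a+t\Delta-\frac{2\nu+1}{h}t\Big)\\
&+\frac{4\nu^3(h-\Delta)\,\bar t}{h\Delta}\bigg]\bigg\}.
\end{aligned} \tag{18}
$$

At $\Delta=0$ the first three terms in the braces add up to $4\nu+4(\nu^3-2\nu-1)/h^2$. The last term has the collinear pole $4\nu^3/(h^2\Delta)$, and the $k$ loop multiplying it has the finite part $\psi(\nu)/\nu$. Equation (17) gives $KR'\Sigma_2=\hat p\lambda^2[2\nu^2/(h^2\Delta^2)+s_2/(2\Delta)]$, so that

$$
\gamma_S=-\frac{2\nu}h\lambda+s_2\lambda^2,\qquad s_2=\frac{4(2\nu+1)(\nu^2+\nu-1)}{\nu h^3}. \tag{19}
$$

The covariant field dimension is already known at this order [19]. We have derived it here to fix the gauge and the normalization.

The vertex of the phase diverges logarithmically, and the prescription (4) respects Euclidean power counting. We may therefore set $p=0$ and use the cutoff $k^2>1$. We project on the component $\hat n\Psi$ that enters (1). Since $q^+/[k^+]=-1$, the one-loop vertex is

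$$
-\int_k\mathcal D(k)\frac{2q^+}{q^2[k^+]}=\frac{2\lambda\Gamma(a)}{\Delta\Gamma(h)}=\frac{2\lambda}{\nu\Delta}\big[1+\Delta\psi(\nu)+\dots\big]. \tag{20}
$$

At $p=0$, Eqs. (15) and (16) give

$$
\hat nS(q)[\sigma\hat n+n\cdot\Lambda]=-\frac{4\nu\lambda c}{a}\frac{q^+\hat n}{(q^2)^{1+\Delta}} .
$$

The $k$ loop converges at fixed $l$. These two diagrams therefore have only the overall pole $-2\lambda^2/(\nu h\Delta)$.

In the remaining diagram the phase absorbs two gluons, with $k_2$ the inner one. The inner loop is

$$
2\int_{k_2}\frac{\mathcal D(k_2)}{(k_1+k_2)^2}\left(1+\frac{k_1^+}{[k_2^+]}\right).
$$

Averaging $k_1$ around the direction of $k_2$ replaces $k_1^+/[k_2^+]$ by $k_1\cdot k_2/k_2^2$. One integration by parts then turns the bracket into $\nu/a$. By (14), the inner loop equals $(k_1^2)^{-\Delta}$ times the right-hand side of (20), to the accuracy shown. The poles of the diagram are thus those of half the square of (20), and $KR'$ has no simple pole.

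Collecting the terms, we find

$$
\boxed{\gamma_{\rm ML}=\left(\frac4\nu-\frac{2\nu}h\right)\lambda+\left(s_2-\frac8{\nu h}\right)\lambda^2,\qquad \epsilon=E(z).} \tag{21}
$$

Its lowest order is $3C_Fa_s$, the result of Ref. [4].

## IV. Contribution of the light-like gauge link

The full anomalous dimension (2) is gauge invariant, so we can calculate it in the Feynman gauge. The function $P(N)$ belongs to the operator $\bar\Psi\hat n(iD^+)^N\Psi$, obtained by expanding a light-like link. A shift of $N$ by one does not affect (3).

Set $p^+=1$ and $x=q^+=1-k^+$. The one-gluon and two-gluon vertices of the operator are

$$
-\phi_N(x)\equiv-\frac{1-x^N}{1-x},\qquad 
\frac{1-(1-k_1^+)^N-(1-k_2^+)^N+(1-k_1^+-k_2^+)^N}{k_1^+k_2^+}. \tag{22}
$$

Terms that survive at large $N$ come from virtual corrections and from soft real emission, which is eikonal [20]. Eikonal exchange between the incoming and the outgoing quark is proportional to $p^2=0$. Diagrams with a gluon joining these two lines can therefore be dropped.

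The second vertex in (22) factorizes up to terms whose integral is of relative order $1/N$. The diagram with one gluon on each quark line is thus a product of one-loop diagrams, and its $KR'$ has no simple pole. It follows that

$$
P(N)=\gamma_S+2\gamma_V+o(1), \tag{23}
$$

where $\gamma_V$ comes from the irreducible diagrams on one quark line. In this section we omit terms that vanish as $N\to\infty$, and we write

$$
\ell=\ln N-\psi(h),\qquad \psi'=\psi'(h),\qquad\psi''=\psi''(h),\qquad \rho(\Delta)=\frac{\Gamma(h)}{\Gamma(h-\Delta)} .
$$

At $p^2=1$, Eq. (14) gives the one-loop diagram

$$
V_1=-2\lambda\,\Gamma(\Delta)\Gamma(-\Delta)\big[\rho(\Delta)-N^\Delta\big]=-\frac{2\lambda\ell}{\Delta}+O(1). \tag{24}
$$

For the diagram in which the link absorbs both gluons, we apply (14) twice, with $k_1^+=y_1$ and $k_2^+=\bar y_1y_2$:

$$
\begin{aligned}
V_2&=\frac{4\lambda^2\Gamma(2\Delta)}{\Delta}\int_0^1\frac{dy_1\,\bar y_1^{\,\nu-\Delta}}{y_1^{1+\Delta}}\big(1-e^{-Ny_1}\big)\int_0^1\frac{dy_2\,\bar y_2^{\,\nu}}{y_2^{1+\Delta}}\big(1-e^{-N\bar y_1y_2}\big)\\
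&=\frac{2\lambda^2}{\Delta^4}\Gamma(1+2\Delta)\Gamma^2(1-\Delta)\big[\rho(2\Delta)-2N^\Delta\rho(\Delta)+N^{2\Delta}\big].
\end{aligned} \tag{25}
$$

The inner loop has the pole $-2\lambda(\ell+\ln\bar y_1)/\Delta$, so the counterterm diagram is $(2\lambda/\Delta)(\ell+\partial_h)V_1$. Using

$$
\rho(2\Delta)-\rho^2(\Delta)=-\Delta^2\psi'+\Delta^3[\psi''-2\psi(h)\psi']+\dots,
$$

one finds that the simple poles cancel:

$$
KR'V_2=\frac{2\lambda^2(\psi'-\ell^2)}{\Delta^2}. \tag{26}
$$

We turn to the diagrams with a self-energy or vertex correction. Take $p^2=0$ and a spinor $u$ with $\hat pu=0$. The required algebra is

$$
2\,\hat n\hat q\hat r\hat n\hat r\,u=t\,\hat n\hat q\gamma^\rho\hat r\hat n\hat p\gamma_\rho u=4\big[(x-t)q^2-xr^2\big]\hat nu .
$$

The two diagrams then add up to $G=-4\lambda c\int_k\mathcal D(k)\,\phi_N(x)\,T$, where

$$
T=-\frac{\nu x}{\Delta(q^2)^{1+\Delta}}+\int_0^1\frac{dt\,\bar t^{\,a-1}}{(r^2)^\Delta}\left[\frac{\nu(\nu-\Delta)}\Delta\frac x{q^2}+\nu\frac{x-t}{r^2}+\frac{h-\Delta}\Delta\,\frac{\bar t}t\left(\frac x{q^2}-\frac{x-t}{r^2}\right)\right]. \tag{27}
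$$

As functions of $q$, all denominators are centered on the light ray along $p$. Combining them therefore produces no mass term. With the cutoff $k_\perp^2>1$ and $a+b+b'=h+\delta$,

$$
\int_k\frac{\mathcal D(k)\,\phi(x)}{(q^2)^b(r^2)^{b'}}=\frac{\lambda\,\Gamma(a)}{\Gamma(\nu)(\nu+\delta)\,\delta}\,\big\langle\phi(v+tv_r)\big\rangle . \tag{28}
$$

The average is over $v+v_q+v_r=1$, with normalized weight proportional to $v^{a-1}v_q^{b-1}v_r^{b'-1}$.

Two averages occur in (27). The first is $Y(t)=\langle(x-t)\phi_N\rangle$ for $(b,b')=(0,1+\Delta)$. Here $1-x=\bar t\bar v$, and

$$
Y(t)=\Big\langle\frac v{\bar v}(1-x^N)\Big\rangle=\frac{\Gamma(h+\Delta)-\Gamma(h+2\Delta)(N\bar t)^{-\Delta}}{\Delta\,\Gamma(a)}=\nu(\ell+\ln\bar t)+O(\Delta). \tag{29}
$$

The first term of (27) involves $Y(0)$. The large-$N$ form fails for $\bar t\lesssim1/N$, but that region has weight $N^{-\nu}$ up to logarithms.

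The second average is $X(t)=\langle x\phi_N\rangle$ for $(b,b')=(1,\Delta)$. Now $1-x=\bar v(1-ts)$, where $v$ has the same weight as before and $s$ has weight $\Delta s^{\Delta-1}$. At fixed $\tau=ts$ the average is $[Y(\tau)+\tau]/\bar\tau$. Therefore $X=Y(0)+\Delta\chi+O(\Delta^2)$, with

$$
\chi(t)=\int_0^t\frac{d\tau}\tau\left[\frac{Y(\tau)+\tau}{\bar\tau}-Y(0)\right]_{\Delta=0}
=-(\nu\ell+1)\ln\bar t-\nu\Big[{\rm Li}_2(t)+\tfrac12\ln^2\bar t\Big]. \tag{30}
$$

The integrals of $\chi$ that we need are

$$
I_1=\int_0^1dt\,\bar t^{\,\nu-1}\chi=\frac\ell\nu-\psi',\qquad 
I_2=\int_0^1\frac{dt}t\,\bar t^{\,\nu}\chi=(\nu\ell+2)\psi'+\frac\nu2\psi''-\nu Q, \tag{31}
$$

where

$$
Q=\int_0^1\frac{dt}t\,\bar t^{\,\nu-1}{\rm Li}_2(t)=\sum_{m\ge1}\frac1{m^3}\prod_{j=1}^m\frac{1}{1-\epsilon/j}. \tag{32}
$$

In (27), the coefficients of $Y(0)$ add up to $-\nu/a$. A double pole arises only from $Y(t)-Y(0)$ in the last term, through $\int_0^1dt\,(\bar t^{\,\nu}-\bar t^{\,a})/t=\psi(h+\Delta)-\psi(h)$. We obtain

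$$
G=-2\lambda^2\left\{\frac{\psi'}{\Delta^2}+\frac1\Delta\left[\frac{\psi''}2+\big(2\psi(\nu)-\ell\big)\psi'+\frac{\nu^2I_1+hI_2-\nu\ell-1}{\nu h}\right]\right\}+O(1). \tag{33}
$$

It remains to apply (17). By (28) with $\delta=\Delta$, the $k$ loop that multiplies the collinear pole is

$$
\int_k\mathcal D(k)\,\phi_N\left(\frac x{q^2}-\frac{x-t}{r^2}\right)=-\frac{\lambda\Gamma(a)}{\Delta\Gamma(\nu)}\ln\bar t .
$$

Its finite part is $-\lambda\psi(\nu)\ln\bar t$. The term to be subtracted is thus $-4\lambda^2\psi(\nu)\psi'/\Delta$, which removes $2\psi(\nu)$ from (33). Inserting (31), we find

$$
KR'G=-2\lambda^2\left\{\frac{\psi'}{\Delta^2}+\frac1\Delta\left[\psi''-Q+\Big(\frac2\nu-\frac\nu h\Big)\psi'-\frac1{\nu h}\right]\right\}. \tag{34}
$$

The double poles of (26) and (34) add up to $-2\lambda^2\ell^2/\Delta^2$, as multiplicative renormalization requires. Also, $\ell$ has canceled in the simple pole, as Abelian exponentiation requires.

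We combine (19), (23), (24) and (34), and shift the arguments of $\psi'$ and $\psi''$ from $h$ to $\nu$. This gives $A=4\lambda$ and

$$
\boxed{\begin{aligned}
B={}&\left[4\psi(h)-4\psi(1)-\frac{2\nu}h\right]\lambda\\
&+\left\{s_2+8\left[Q-\psi''(\nu)-\Big(\frac2\nu-\frac\nu h\Big)\psi'(\nu)\right]\right\}\lambda^2,\qquad\epsilon=E(z).
\end{aligned}} \tag{35}
$$

## V. Evaluation of the soft factor

The function $f$ changes under a rescaling of $\mu$, so the critical propagator alone does not fix it. We use the full propagator (5) instead. It is a sum of lines of the form (13), with coefficients $\lambda_L$ and $\Delta=L\epsilon$. In coordinate space each line is $\lambda_L\Gamma(1-\Delta)(4/y^2)^{1-\Delta}$.

To our accuracy, $\ln\mathcal W$ is given by the exchange of one full propagator. Exchanges within a wedge are scaleless, and exchanges between parallel lines vanish. In the two remaining ones, $y^2=\xi^2(1+s)(1+s')$ with $s,s'>0$. Integration over $s$ and $s'$ gives

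$$
\ln\mathcal W_{\rm bare}=4\sum_L\lambda_L\frac{\Gamma(1-\Delta)}{\Delta^2}\left(\frac{\xi^2}4\right)^\Delta . \tag{36}
$$

Let $\Phi=\frac14\,\partial\ln\mathcal W/\partial\ln\xi^2$ for the renormalized soft factor, taken at $\xi^2=4e^{-2\gamma_E}/\mu^2$. Its counterterm follows from (3) and $A=4\lambda$:

$$
\Phi=\sum_L\frac{\lambda_L\Gamma(1-\Delta)e^{-2\gamma_E\Delta}}{\Delta\,\mu^{2\Delta}}-\int_{\mu^2}^\infty\frac{d\mu'^2}{\mu'^2}\,\lambda(E'),\qquad E'=E(z(\mu')). \tag{37}
$$

At the critical point $\mathcal W$ depends on $\mu$ only through $\mu^2\xi^2$, so (3) implies $f=4\Phi$ there. We reach this point by letting $\mu\to0$ at fixed bare coupling and $\epsilon>0$. The limit can be taken order by order in $\epsilon$. Indeed, $\Phi$ is a power series in $z$ and $\epsilon$, so each order at fixed $z/\epsilon$ is a polynomial in that ratio.

From (11), with $w$ taken at $k^2=\mu^2$,

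$$
\int_{\mu^2}^\infty\frac{dk^2}{k^2}\,\bar\lambda=\frac\lambda\epsilon\ln w+\kappa^2\epsilon\eta^2\big[F(\epsilon,\epsilon)+\bar F(\epsilon)\big]+o(1),\qquad w\to\infty. \tag{38}
$$

The function $\bar F$ is obtained from the Taylor series of $F(\epsilon,\Delta)$ by the replacement $\Delta^j\to m_j\epsilon^j$, where

$$
m_j=\int_0^\infty\frac{dw}{(1+w)^2}\,(w\partial_w)^j\ln(1+w)=1,\ \tfrac12,\ \tfrac16,\ 0,\ -\tfrac1{30},\dots\qquad(j=0,1,2,\dots).
$$

The sum in (37) differs from the left-hand side of (38), term by term, by the factor

$$
\frac{\Gamma(1-\Delta)e^{-2\gamma_E\Delta}\Gamma(\nu)}{\Gamma(\nu+\Delta)}=1+\Delta[\psi(1)-\psi(\nu)]+O(\Delta^2).
$$

Since $\Delta$ acts as $\epsilon w\partial_w$, only the two terms shown survive at $w\to\infty$.

Finally, (10) gives $\ln w=\ln(zC/\epsilon)+\int_{\mu^2}^\infty E'\,d\mu'^2/\mu'^2$. We change the integration variable to $z'=z(\mu')$ and obtain

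$$
\boxed{\begin{aligned}
\frac f4={}&\lambda(\epsilon)\left[\psi(1)-\psi(\nu)+\frac1\epsilon\ln\frac{zC}\epsilon\right]+\kappa^2\epsilon\eta^2\big[F(\epsilon,\epsilon)+\bar F(\epsilon)\big]\\
&+\int_0^z\frac{dz'}{z'}\,\frac{E(z')\lambda(\epsilon)/\epsilon-\lambda(E(z'))}{\epsilon-E(z')},\qquad\epsilon=E(z).
\end{aligned}} \tag{39}
$$

## VI. Evolution equation through five loops

Equations (12), (35) and (39) determine the terms $C_F^2n_f^{L-2}$ of the evolution equation (2) for all $L$. To reach five loops we expand the $\Gamma$ functions and use the following series, which follow from (8), (9) and (32):

$$
\begin{aligned}
Q={}&\zeta_3+\tfrac54\zeta_4\epsilon+(\zeta_2\zeta_3-\tfrac12\zeta_5)\epsilon^2+(\zeta_3^2+\tfrac1{12}\zeta_6)\epsilon^3+\dots,\\
F(\epsilon,0)={}&3-\tfrac12\epsilon-\tfrac{25}4\epsilon^2-\tfrac{41}8\epsilon^3-\tfrac{73}{16}\epsilon^4+\dots,\\
F(\epsilon,\epsilon)={}&3+(11-12\zeta_3)\epsilon+(\tfrac{71}4-18\zeta_4)\epsilon^2+(24-24\zeta_5)\epsilon^3+(\tfrac{481}{16}-30\zeta_6)\epsilon^4+\dots,\\
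\bar F(\epsilon)={}&3+(\tfrac{21}4-6\zeta_3)\epsilon+(-\tfrac{13}4+6\zeta_3-9\zeta_4)\epsilon^2+(-\tfrac{227}{16}+\tfrac{19}2\zeta_3+9\zeta_4-7\zeta_5)\epsilon^3\\
&+(-\tfrac{1051}{48}+\tfrac{33}4\zeta_3+\tfrac{57}4\zeta_4+6\zeta_5-\tfrac52\zeta_6-5\zeta_3^2)\epsilon^4+\dots
\end{aligned} \tag{40}
$$

Let a subscript $L$ denote the coefficient of $C_F^2n_f^{L-2}a_s^L$. Through four loops we find $f_2=0$ and

$$
\begin{aligned}
B_2&=\tfrac32-12\zeta_2+24\zeta_3,\\
B_3&=-23+\tfrac{20}3\zeta_2-\tfrac{136}3\zeta_3+\tfrac{116}3\zeta_4,\\
f_3&=-\tfrac{1711}{27}+4\zeta_2+\tfrac{304}9\zeta_3+16\zeta_4,\\
B_4&=-\tfrac{188}{27}+\tfrac{1244}{27}\zeta_2+\tfrac{56}{27}\zeta_3-\tfrac{2104}{27}\zeta_4-\tfrac{160}9\zeta_2\zeta_3+\tfrac{368}9\zeta_5,\\
f_4&=\tfrac{16733}{486}-\tfrac{172}9\zeta_2-\tfrac{4568}{81}\zeta_3+\tfrac{64}9\zeta_4+\tfrac{32}3\zeta_2\zeta_3+\tfrac{304}9\zeta_5 .
\end{aligned} \tag{41}
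$$

The two- and three-loop values are the known ones [9]. At four loops,

$$
2B_4+f_4=\tfrac{9965}{486}+\tfrac{1972}{27}\zeta_2-\tfrac{4232}{81}\zeta_3-\tfrac{8032}{135}\zeta_2^2-\tfrac{224}9\zeta_2\zeta_3+\tfrac{1040}9\zeta_5 .
$$

All six coefficients agree with Eq. (8) of the first paper in Ref. [10], which was obtained from the four-loop form factor. The $C_Fn_f^3$ term of that equation is reproduced as well. In addition, $A=4\lambda$ agrees with Ref. [13] through five loops. None of these results was used as an input.

The five-loop coefficients are

$$
\begin{aligned}
B_5={}&\tfrac{14633}{972}-\tfrac{5428}{243}\zeta_2+\tfrac{1252}{27}\zeta_3+\tfrac{3848}{243}\zeta_4+\tfrac{2048}{81}\zeta_2\zeta_3-\tfrac{6784}{81}\zeta_5+\tfrac{448}{27}\zeta_3^2+\tfrac{832}{81}\zeta_6,\\
f_5={}&\tfrac{265187}{4374}+\tfrac{2600}{243}\zeta_2-\tfrac{33800}{729}\zeta_3-\tfrac{13288}{405}\zeta_4-\tfrac{640}{27}\zeta_2\zeta_3-\tfrac{3200}{81}\zeta_5+\tfrac{2656}{135}\zeta_3^2+\tfrac{184}3\zeta_6 .
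\end{aligned} \tag{42}
$$

The anomalous dimension of the TMD PDF at $\zeta=\mu^2$ therefore contains $C_F^2n_f^3a_s^5$ with the coefficient

$$
\boxed{\begin{aligned}
B_5+\tfrac12f_5={}&\tfrac{99221}{2187}-\tfrac{1376}{81}\zeta_2+\tfrac{16904}{729}\zeta_3-\tfrac{692}{1215}\zeta_4+\tfrac{1088}{81}\zeta_2\zeta_3\\
&-\tfrac{8384}{81}\zeta_5+\tfrac{3568}{135}\zeta_3^2+\tfrac{3316}{81}\zeta_6\approx43.75 .
\end{aligned}} \tag{43}
$$

For the ML-gauge quark fields, Eq. (21) gives

$$
\begin{aligned}
\gamma_{{\rm ML},2}&=-\tfrac52, &\gamma_{{\rm ML},3}&=-\tfrac{163}9+24\zeta_3,\\
\gamma_{{\rm ML},4}&=-\tfrac{400}{81}-\tfrac{88}3\zeta_3+24\zeta_4,\qquad&
\gamma_{{\rm ML},5}&=\tfrac{5011}{324}-\tfrac{20}3\zeta_3-\tfrac{88}3\zeta_4+\tfrac{64}3\zeta_5 .
\end{aligned} \tag{44}
$$

The two-loop value should also follow from the counterterms of Ref. [8]; we have not made that comparison.

In the ML-gauge, the difference between (2) and $\gamma_{\rm ML}$ is due to the transverse link and the soft subtraction. At $\zeta=\mu^2$ it vanishes at one loop. At two loops its $C_F^2a_s^2$ coefficient is $4-12\zeta_2+24\zeta_3\neq0$. The equality found in Ref. [4] between the anomalous dimensions of the TMD PDF and of the two quark fields thus fails beyond one loop, even when the logarithm in (2) is absent.

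## VII. Conclusions

We have calculated the terms $C_F^2n_f^{L-2}$ of the anomalous dimension of the quark TMD PDF for all $L$, in Eqs. (35) and (39). They were previously available for $L\le4$, and Eq. (43) is the first new coefficient. The same formulas give the corresponding terms of the quark collinear anomalous dimension $2B+f$ and of the $\delta(1-x)$ coefficient of the splitting function. For QED they are complete through order $1/n_f^2$. Equation (21) extends the ML-gauge result of Ref. [4] to the same accuracy.

In QCD, the five-loop $n_f^3$ coefficient also contains the color factor $C_FC_A$. It requires diagrams with a quark triangle and is not determined here.
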